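\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thmintro}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Section}[1]{\renewcommand{\thesection}{\S\arabic{section}}%
\section{#1}\renewcommand{\thesection}{\arabic{section}}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IX}{\mathbb X}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kw}{\mathcal W}
\newcommand{\Zb}{\overline Z}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
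\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Twisted cubics on arbitrary cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every smooth cubic fourfold $Y=\{f=0\}$ over an algebraically closed field is shown to be Lagrangian in a smooth projective symplectic eightfold $Z$, in such a way that a $\IP^2$-bundle over the blow-up of $Z$ along $Y$ is a smooth model of the space of twisted cubics on $Y$. Lehn, Lehn, Sorger and van Straten proved this for complex cubics without planes. The eightfold resolves a quotient by $\SL_3\times\SL_3$ of the scheme of $3$-spaces on the cubic $f(v)=\det(X)$. This quotient exists for every cubic. Over $\IC$ it is a symplectic variety of dimension eight if and only if $Y$ has at most ADE-singularities.
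\end{abstract}
\maketitle

\section*{Introduction}

The lines on a smooth complex cubic fourfold $Y$ form an irreducible holomorphic symplectic fourfold \cite{BD}. The corresponding result for twisted cubics is due to Ch.~Lehn, M.~Lehn, Sorger and van Straten \cite{LLSvS}. Let $M_3(Y)$ be the Hilbert scheme of those flat limits of twisted cubics in $\IP^5$ that lie on $Y$. Assuming that $Y$ \emph{contains no plane}, they embed $Y$ as a Lagrangian submanifold in a projective irreducible holomorphic symplectic eightfold $Z$. They show that $M_3(Y)$ is a $\IP^2$-bundle over the blow-up of $Z$ along $Y$, and that the symplectic form pulls back to the $2$-form $\omega_3$ of de Jong and Starr \cite{dJS}. By Addington and M.~Lehn \cite{AL}, $Z$ is deformation equivalent to $\Hilb^4(K3)$. We refer to these facts as the \emph{plane-free case} and use them below.

Our main result removes the assumptions on planes and on the ground field.

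\begin{thmintro}\label{thm:main} --- Let $Y\subset\IP^5$ be any smooth cubic fourfold over an algebraically closed field $k$ of any characteristic. There are a smooth connected projective eightfold $Z$ with a closed non-degenerate $2$-form $\omega$, and projective morphisms
$$M\xrightarrow{\;a\;}Z'\xrightarrow{\;\sigma\;}Z\xleftarrow{\;j\;}Y,$$
such that the following holds.
\begin{enumerate}
\item $j$ is a closed immersion and $j^*\omega=0$.
\item $\sigma$ is the blow-up of $j(Y)$, and $a$ is an \'etale locally trivial $\IP^2$-bundle.
\item The Hilbert scheme of smooth twisted cubics on $Y$ whose span contains no plane of $Y$ is a dense open subscheme of $M$, and on it $a^*\sigma^*\omega=\omega_3$.
\item $Z$ is simply connected and has the Betti numbers of $\Hilb^4(K3)$, so that $e(Z)=25650$. If $\operatorname{char}k\neq2,3$, then $H^0(Z,\Omega^2_Z)=k\omega$.
\item If $k=\IC$, then $Z$ is an irreducible holomorphic symplectic manifold deformation equivalent to $\Hilb^4(K3)$. If moreover $Y$ contains no plane, then $M=M_3(Y)$ and the morphisms are those of \cite{LLSvS}.
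\end{enumerate}
\end{thmintro}

We do not decide whether $\omega$ spans $H^0(Z,\Omega^2_Z)$ in characteristics $2$ and $3$. The replacement of $M_3(Y)$ by another model cannot be avoided:

\begin{thmintro}\label{thm:hilb} --- For every smooth complex cubic fourfold $Y$, the scheme $M_3(Y)$ is reduced and irreducible of dimension $10$. It is smooth if and only if $Y$ contains no plane.
\end{thmintro}

Both theorems come from a direct description of the eightfold. Let $V=k^6$, let $Y\subset\IP(V)$ be defined by a cubic form $f\ne0$, and let $\Mat$ be the space of $3\times3$-matrices. Consider the scheme of $3$-spaces on the cubic $\{f(v)=\det(X)\}\subset\IP(V\oplus\Mat)=\IP^{14}$ and its quotient for the Pl\"ucker linearisation:
$$F:=\{\Pi\in\Gr(4,V\oplus\Mat)\;|\;(f-\det)|_\Pi=0\},\qquad \Zb(Y):=F\GIT(\SL_3\times\SL_3).$$
The group acts by row and column operations. The graph of a determinantal representation of a cubic surface $Y\cap\IP^3$ is a point of $F$. Further points are the sums $\Pi_p=p\oplus\Alt$, where $p\subset V$ is a point of $Y$ and $\Alt$ is the space of alternating matrices. They define a morphism $j:Y\to\Zb(Y)$.

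\begin{thmintro}\label{thm:git} --- Let $Y$ be smooth. Then $\Zb(Y)$ is a normal irreducible eightfold, and $j$ embeds $Y$ into its smooth locus. It is smooth if and only if $Y$ contains no plane. The variety $Z$ of Theorem \ref{thm:main} is a resolution of $\Zb(Y)$ that leaves the smooth locus unchanged. The varieties $\Zb(Y)$ are the geometric fibres of a flat projective family over the $\IZ$-scheme of all smooth cubic forms.
\end{thmintro}

In particular, the eightfold of \cite{LLSvS} equals $F\GIT(\SL_3\times\SL_3)$. Over the complex numbers we can say exactly how far the construction reaches.

\begin{thmintro}\label{thm:ade} --- Let $Y\subset\IP^5_\IC$ be an arbitrary cubic hypersurface. Then $\Zb(Y)$ is an eight-dimensional symplectic variety if and only if $Y$ has at most ADE-singularities. In this case $\Zb(Y)$ has a projective symplectic resolution deformation equivalent to $\Hilb^4(K3)$, and $j$ is a closed immersion that maps the smooth locus of $Y$ onto a Lagrangian submanifold of the smooth locus of $\Zb(Y)$.
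\end{thmintro}

The closest earlier results all concern complex cubics. Ouchi \cite{Ouchi} embedded the \emph{very general} cubic containing a plane as a Lagrangian in a moduli space of complexes on a twisted K3 surface. Symplectic eightfolds of stable objects in the Kuznetsov component exist for every smooth cubic \cite{BLMNPS}, but their identification with the eightfold of twisted cubics by Li, Pertusi and Zhao \cite{LPZ} assumes that there is no plane. Ch.~Lehn \cite{Lehn} constructed a symplectic variety, with a symplectic resolution and a Lagrangian copy of $Y$, for cubics with ADE-singularities and again without planes. For the `if' part of Theorem \ref{thm:ade} we follow his strategy, which rests on a fibration found by Starr. The invariant theory of determinantal cubic surfaces on their own is studied in \cite{Sherratt}. We have not found the quotient $\Zb(Y)$ in the literature.

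\medskip
{\noindent\bf Structure of the paper.} In \S1 we find the semistable points of $F$ and compute tangent spaces by means of the Gulliksen--Neg\aa rd complex. In \S2 we show that away from $j(Y)$ the quotient is locally a quotient by a torus, and we resolve its singularities. The structure along $j(Y)$ is determined in \S3, where we adapt a blow-up from \cite{LLSvS}. Theorems \ref{thm:main}, \ref{thm:hilb} and \ref{thm:git} are proved in \S4, and Theorem \ref{thm:ade} in \S5.

\Section{Three-spaces on an auxiliary cubic}

Projective spaces and Grassmannians parameterise subspaces. We put $\IG=\Gr(4,V)$ and write $\kw$ for its tautological bundle. The group $\hat G=(\GL_3\times\GL_3)/\mathbf G_m$ acts on $\Mat$ by $(g,h)X=gXh^{-1}$. The kernel $G$ of the character $\det(g)/\det(h)$ is $(\SL_3\times\SL_3)/\mu_3$ and has dimension $16$. Thus $\Zb:=\Zb(Y)=F\GIT G$.

We also use cubic forms over a \emph{base} $B$, by which we mean an excellent regular integral affine scheme. By Seshadri \cite{Seshadri}, quotients by reductive groups exist over $B$, are of finite type and commute with flat base change, and their geometric points are the closed orbits in the semistable loci of the geometric fibres.

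Let $F^\circ\subset F$ be the open set of those $\Pi$ that project injectively to $V$. Its points are the pairs
$$(W,A),\qquad W\in\IG,\quad A\in\Hom(W,\Mat),\quad\det(A)=f|_W.$$
It is affine over $\IG$. Its complement is cut out by the invariant Pl\"ucker coordinates in $\Lambda^4V^*$. Hence $F^\circ$ is the preimage in $F^{ss}$ of an open subset $U=F^\circ\GIT G$ of $\Zb$.

In this section $Y$ is an arbitrary cubic over $k$.

\subsection{Semistable points}
The subgroup $H\cong\SL_3$ of $G$ that acts by $X\mapsto gXg^t$ fixes the Pl\"ucker vectors of $\Alt$ and of $\Pi_p$. It is irreducible on rows and on columns, and so lies in no proper parabolic subgroup. By Kempf \cite[Cor.~5.1]{Kempf}, a vector with such a stabiliser in a semisimple group has a closed orbit. Therefore $\Pi_p$ is semistable and its orbit is closed in $F^{ss}$. Since the orbit determines $p=\Pi_p\cap V$, the map $j$ is injective. Let $\lambda(t)=\diag(t,t,t^{-2})\in H$.

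\begin{proposition}\label{prop:ss} --- For every $\Pi\in F^{ss}\setminus F^\circ$ there are $\gamma\in G$ and $p\in Y$ with $\lim_{t\to0}\lambda(t)\gamma\Pi=\Pi_p$. In particular, $\Zb$ is the disjoint union of the sets $U$ and $j(Y)$.
\end{proposition}

\begin{proof}
Choose $0\neq X_0\in\Pi\cap\Mat$. For $(v,X)\in\Pi$ and all $t$ we have
\begin{equation}\label{eq:cone}
\det(X+tX_0)=f(v)=\det(X).
\end{equation}
So $X_0$ has rank $1$ or $2$. View the entries $x_{ij}$ of $X$ as linear forms on $\Pi$. Integers $r_i,c_j$ with total sum zero define a one-parameter subgroup of $G$ with weight $r_i+c_j$ at the position $(i,j)$. Suppose that this weight is $\geq0$ wherever $x_{ij}\neq0$, and $>0$ at the non-zero entries of $X_0$. Then the Pl\"ucker vector $X_0\wedge\cdots$ of $\Pi$ tends to $0$. Semistability forbids this.

Assume $X_0=\diag(1,0,0)$. Then \eqref{eq:cone} gives $x_{22}x_{33}=x_{23}x_{32}$, so the rows or the columns of the lower right block are dependent over $k$. Up to transposition and row and column operations, $x_{32}=x_{33}=0$. This is excluded by $r=(0,0,-1)$, $c=(1,0,0)$.

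Hence we may assume $X_0=\diag(1,1,0)$. Now \eqref{eq:cone} gives
$$x_{33}=0,\qquad x_{13}x_{31}+x_{23}x_{32}=0.$$
If $x_{13}$ and $x_{23}$ are dependent, a conjugation makes $x_{23}=0$. Then $x_{13}=0$ or $x_{31}=0$. The first case is excluded by $r=0$, $c=(1,1,-2)$, the second by $r=(1,0,-1)$, $c=(0,1,-1)$. So $x_{13},x_{23}$ are independent, and by symmetry so are $x_{31},x_{32}$. It follows that $(x_{31},x_{32})$ is a non-zero multiple of $(x_{23},-x_{13})$. After applying a block diagonal element of $G$, the matrix $X_0$ is alternating and supported in the upper left $2\times2$-block, and
$$X=\begin{pmatrix}*&*&x\\ {}*&*&y\\-x&-y&0\end{pmatrix}$$
with independent linear forms $x,y$ on $\Pi$.

The group $\lambda$ has weight $2$ on the upper left block, weight $-1$ at the positions of $\pm x,\pm y$, and weight $0$ on $V$. If the two-dimensional space $\{x=y=0\}\subset\Pi$ were contained in $\Mat$, the Pl\"ucker vector would have only weights $\geq2+2-1-1>0$. So this space, which contains $X_0$, projects onto a line $p\subset V$. The limit of $\lambda(t)\Pi$ is then $p\oplus\Alt$. It lies in $F$, so $p\in Y$.
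\end{proof}

\subsection{Tangent spaces}
The scheme $F$ is locally cut out by $20$ equations in a smooth variety of dimension $44$. So its components have dimension $\geq24$, and it is smooth wherever the tangent space has dimension $24$. Put $\End(A)=\{(X,X')\in\Mat^2\;|\;XA=AX'\}$.

\begin{proposition}\label{prop:tangent} --- 1. If $p$ is a smooth point of $Y$, then $\dim T_{\Pi_p}F=24$.\\
2. If $(W,A)\in F^\circ$ and $\IP(W)\cap\Sing(Y)=\emptyset$, then $\dim T_{(W,A)}F=23+\dim\End(A)$.
\end{proposition}

\begin{proof}
The space $T_\Pi F$ is the kernel of a map $\Hom(\Pi,(V\oplus\Mat)/\Pi)\to S^3\Pi^*$. The image is the cubic part of the ideal $I\subset k[\Pi]$ generated by the partial derivatives of $f$ and the $2\times2$-minors of $X$. Hence $\dim T_\Pi F=24+\dim(k[\Pi]/I)_3$.

Ad 1: Take coordinates $t_1,t_2,t_3$ on $\Alt$ and $t_4$ on $p$. The minors generate $(t_1,t_2,t_3)^2$ and the derivatives of $f$ generate $(t_4^2)$. So $I$ contains all cubics.

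Ad 2: Let $W=\{x_5=x_6=0\}$ and let $q_i=\partial_if|_W$ for $i=5,6$. The form $f|_W=\det(A)$ and its derivatives lie in the ideal of $2\times2$-minors of $A$. So $I$ is generated by these minors and $q_5,q_6$, and by assumption it has no zero on $\IP(W)$. Also $\det(A)\neq0$, since otherwise $Y$ would be singular along $\{q_5=q_6=0\}\subset\IP(W)$.

Let $\mathfrak g=\{(X,X')\;|\;\tr X=\tr X'\}/k(1,1)$. The Gulliksen--Neg\aa rd complex of $A$ on $\IP(W)$ is
$$0\to\ko(-6)\xrightarrow{d_4}\Mat\otimes\ko(-4)\xrightarrow{d_3}\mathfrak g\otimes\ko(-3)\xrightarrow{d_2}\Mat\otimes\ko(-2)\xrightarrow{d_1}\ko\to0$$
with $d_1(X)=\tr(\adj(A)X)$, $d_2(X,X')=XA-AX'$, $d_3(X)=(AX,XA)$ and $d_4(1)=\adj(A)$. In every characteristic it is exact where $A$ has rank $\geq2$ (\cite{GN}, \cite[\S2.D]{BV}). The maps $d_2$ and $d_3$ are adjoint for the perfect pairings $\tr(X_1X_2)$ on $\Mat$ and $\tr(X_1X_2)-\tr(X_1'X_2')$ on $\mathfrak g$.

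Tensor this complex with the Koszul complex of $(q_5,q_6)$ and with $\ko(3)$. At each point one of the two factors is split exact. So the result $C_\bullet$ is exact. Its terms are
\begin{gather*}
C_0=\ko(3),\qquad C_1=\ko(1)^{11},\qquad C_2=\ko^{16}\oplus\ko(-1)^{19},\\
C_3=\ko(-1)^9\oplus\ko(-2)^{32}\oplus\ko(-3)^9,\qquad C_4=\ko(-3)^{19}\oplus\big(\mathfrak g\otimes\ko(-4)\big),\\
C_5=\ko(-5)^2\oplus\big(\Mat\otimes\ko(-5)\big),\qquad C_6=\ko(-7).
\end{gather*}
The hypercohomology spectral sequence has only the rows $H^0$ and $H^3$ and converges to zero. As $H^3(C_3)=0$, it gives
$$(k[W]/I)_3=\coker\big(H^0(C_1)\to H^0(C_0)\big)\cong\coker\big(H^3(C_5)\to H^3(C_4)\big).$$
The summand $\ko(-5)^2$ maps into $\ko(-3)^{19}$, which has no cohomology. So the right hand side is the cokernel of
$$d_3:\Mat\otimes H^3(\ko(-5))\to\mathfrak g\otimes H^3(\ko(-4)).$$
By Serre duality it is dual to the kernel of $d_2:\mathfrak g\to\Mat\otimes W^*$. Since $\det(A)\ne0$, the equation $XA=AX'$ implies $\tr X=\tr X'$. Hence this kernel is $\End(A)/k$.
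\end{proof}

\Section{Determinantal representations of the surfaces on $Y$}

From here to the end of \S4, the cubic $Y$ is smooth unless we say otherwise. Let $h$ be the hyperplane class.

\begin{lemma}\label{lem:planes} --- Each form $f|_W$ is non-zero and square free, and $Y$ contains only finitely many planes. There is an integral combination $\eta$ of $h^2$ and these planes such that $\eta\cdot h^2=0$ and such that $\eta\cdot P$ is even and non-zero for every plane $P\subset Y$.
\end{lemma}

\begin{proof}
If $l^2$ divides $f|_W$, then $Y$ is singular along the non-empty set $\{l=q_5=q_6=0\}\subset\IP(W)$. The normal bundle of a plane $P\subset Y$ is the kernel of a map $\ko_P(1)^3\to\ko_P(3)$ given by three conics without common zero. These have no linear syzygy, so $P$ is rigid. Moreover $P^2=c_2(N_{P/Y})=3$. Put $\eta=\sum_Pn_P(3P-h^2)$. Then $\eta\cdot h^2=0$, and $n_P$ occurs in $\eta\cdot P$ with coefficient $8$. General even integers $n_P$ will do.
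\end{proof}

We fix such a cycle $\eta$. Let $(W,A)\in F^\circ$. By a \emph{submodule} $A'$ of $A$ we mean a pair of subspaces $E',E''\subset k^3$ of the same dimension $1$ or $2$ with $A(w)E'\subset E''$ for all $w\in W$. The determinant of $A'$ divides $f|_W$ and defines a plane or a quadric surface in $Y$. Let $\eta(A')$ be the intersection number of this surface with $\eta$. A quadric is residual to a plane, so $\eta(A')\ne0$.

We call $A$ \emph{stable} if it has no submodule, \emph{$\eta$-stable} if $\eta(A')>0$ for all submodules, and \emph{decomposable} if it is the direct sum of two submodules. If $\IP(W)$ contains no plane of $Y$, then $A$ is stable. An $\eta$-stable matrix is indecomposable because $\eta\cdot h^2=0$.

\subsection{Reduction to a torus}
Let $Y$ be smooth over a base $B$. By Lemma \ref{lem:planes}, a general line in $\IP(W)$ meets $Y$ in three distinct points. So every point of $\IG_B$ has an affine \'etale neighbourhood $\IG'$ with a rank two subbundle $\ell\subset\kw$ and a factorisation $f|_\ell=l_1l_2l_3$ into linear forms that are everywhere pairwise independent. Put
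$$N:=\{(W,A)\in F^\circ\times_\IG\IG'\;|\;A|_\ell=\diag(l_1,l_2,l_3)\}.$$
Let $T\subset G$ be the two-dimensional torus of conjugations by diagonal matrices.

\begin{lemma}\label{lem:slice} --- $F^\circ\times_\IG\IG'\cong G\times^TN$, and hence $U\times_\IG\IG'\cong N\GIT T$. At a geometric point of $N$, every submodule has $E'=E''=k^I$ for some $I\subset\{1,2,3\}$, and $\End(A)=k$ if and only if $A$ is indecomposable.
\end{lemma}

\begin{proof}
Over any $\IG'$-scheme, consider a matrix of linear forms on $\ell$ with determinant $l_1l_2l_3$. Its cokernel is a line bundle on the three disjoint sections $\{l_i=0\}$ of $\IP(\ell)$, and the matrix is recovered as the linear resolution of this sheaf. So the matrix is locally $\hat G$-equivalent to $\diag(l_i)$. The equivalence lies in $G$ since the determinants agree.

The equation $X\diag(l_i)=\diag(l_i)X'$ forces $X=X'$ to be diagonal. Thus these matrices form the homogeneous space $G/T$, which proves the first claim. It also shows that $\End(A)$ is an algebra of diagonal matrices, and so is spanned by idempotents. Finally, for general $w,w'\in\ell$ the space $E'$ is invariant under $A(w)^{-1}A(w')$, which is diagonal with distinct eigenvalues, and $E''=A(w)E'$.
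\end{proof}

\begin{proposition}\label{prop:U} --- $F^\circ$ and $U$ are flat over $B$, and the formation of $U$ commutes with base change. Their geometric fibres are normal of pure dimension $24$ and $8$. In each fibre the following holds.
\begin{enumerate}
\item $F^\circ$ is singular exactly at the decomposable matrices.
\item The stable matrices are dense and form a $G$-torsor over an open subset $U^s\subset U$, which is exactly the smooth locus of $U$.
\item $U^s=U$ if and only if $Y$ contains no plane.
\end{enumerate}
\end{proposition}

\begin{proof}
Work first over $k$. All components of $N$ have dimension $\geq24-14=10$. We claim that the non-stable locus has dimension $\leq8$. On this locus $\IP(W)$ contains one of finitely many planes, so $W$ depends on two parameters. Fix $W$. Up to permutation and transposition, $a_{21}=a_{31}=0$ and
$$f|_W=a_{11}(a_{22}a_{33}-a_{23}a_{32}).$$
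Choose coordinates with $\ell=\{t_3=t_4=0\}$ and $l_i\in\langle t_1,t_2\rangle$. Then $a_{ii}-l_i$ and all off-diagonal entries lie in $\langle t_3,t_4\rangle$. The factor $a_{11}$ is determined by $f|_W$ and $l_1$. The terms of the quadratic factor that are linear in $t_3,t_4$ determine $a_{22}$ and $a_{33}$. So $a_{23}a_{32}$ is fixed, which leaves at most two parameters for $(a_{23},a_{32})$. There are four more for $(a_{12},a_{13})$. This proves the claim.

By Proposition \ref{prop:tangent}, $F^\circ$ is smooth of dimension $24$ at stable points. So it is a local complete intersection of dimension $24$ and smooth in codimension one, hence normal. Now (1) follows from Proposition \ref{prop:tangent} and Lemma \ref{lem:slice}. The stable points of $N$ are those with closed $T$-orbit and trivial stabiliser. This gives the torsor and the smoothness of $U^s$.

A point of $N\GIT T$ outside the stable locus is the image of a decomposable matrix $A$. Suppose it were a smooth point. Each character $\chi$ of $T$ defines a line bundle on the stable locus of $N\GIT T$, and this bundle would be trivial near the point. So there would be an invertible function of weight $\chi$ on the stable part of an invariant neighbourhood of $A$ in $N$. By normality and the claim, it extends to a unit at $A$. Then every $\chi$ is trivial on the stabiliser of $A$, which is absurd. This proves (2).

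If $\IP(W)$ contains a plane of $Y$, write $f|_W=lq$ and choose a line $\{b=d=0\}$ on the quadric $\{q=0\}$. Then $q=ad-bc$ for some linear forms $a,c$, and
\begin{equation}\label{eq:dec}
A=\begin{pmatrix}l&0&0\\0&a&b\\0&c&d\end{pmatrix}
\end{equation}
is a decomposable point of $F^\circ$. This proves (3).

Over $B$, the scheme $F^\circ$ is flat because its fibres have the expected dimension. The assertions on $U$ follow since $T$ is linearly reductive.
\end{proof}

\subsection{The resolution}
A \emph{general lift} of a cubic $Y$ over $k$ is a cubic $Y_R$ with closed fibre $Y$ whose geometric generic fibre is smooth and contains no plane. Here $R$ is the ring of Witt vectors of $k$ in positive characteristic, and $R=k[t]_{(t)}$ in characteristic zero. General lifts exist, also for singular $Y$, because the lifts of $f$ are Zariski dense among the cubic forms over the fraction field of $R$.

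Fix a general lift. Let $F^\eta_R\subset F^\circ_R$ consist of the generic fibre and the $\eta$-stable points of the closed fibre.

\begin{proposition}\label{prop:res} --- $F_R^\eta$ is open and smooth over $R$, and $G$ acts freely on it. The algebraic space $U^\eta_R=F^\eta_R/G$ is proper over $U_R$ and isomorphic to it over $U_R^s$. Its closed fibre $U^\eta$ carries a line bundle that is ample relative to $U$.
\end{proposition}

\begin{proof}
Let $\IG'$ be a neighbourhood as above of a point $W_0\in\IG(k)$. Such neighbourhoods cover $\IG_R$. Let $S_i$ be the component of $Y\cap\IP(W_0)$ through the point $y_i=\{l_i=0\}\in\IP(\ell)$, and put
$$c_i=\eta\cdot S_i/\deg(S_i).$$
These are integers with sum $0$. For a plane $P\subset Y$ and an index $i$, the condition $y_i\in P\subset\IP(W)$ defines a closed subset of the closed fibre of $\IG'$. Remove those of these finitely many subsets that miss $W_0$. Then each submodule $A_I$ of a point in the closed fibre of $N$ satisfies
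\begin{equation}\label{eq:weights}
\eta(A_I)=\textstyle\sum_{i\in I}c_i.
\end{equation}
Indeed, $I$ or its complement is a single index $i$. Then $a_{ii}$ defines a plane of $Y$ through $y_i$, and this plane must be $S_i$. In the generic fibre there are no submodules.

Let $\chi(t)=\prod t_i^{c_i}$. By the Hilbert--Mumford criterion, in the form given by King \cite{King}, a point of $N$ is $\chi$-semistable, resp.\ $\chi$-stable, if and only if $\sum_{i\in I}c_i\geq0$, resp.\ $>0$, for all submodules $A_I$. By \eqref{eq:weights} both conditions describe $F^\eta_R$. So this set is open, and over $\IG'$ its quotient is $\Proj\bigoplus_n\ko(N)_{\chi^n}$, which is projective over $N\GIT T$. Smoothness and freeness follow from $\End(A)=k$.

Now restrict to the closed fibre. The sheaves $\coker(A)$ form a flat family on $Y$. Let $e\in K(Y)$ be the combination of structure sheaves that corresponds to $\eta$, and let
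$$L_\eta=\det R\Gamma\big(Y,e\otimes^{\mathbf L}\coker(A)\big).$$
Scalars act on this line bundle with weight $\eta\cdot h^2=0$, so it is $G$-linearised on $F^\circ$ and descends to $U^\eta$.

Let $A=\bigoplus A_I$ be a point of $N$ with closed orbit. The scalars on the summand $A_I$ act on the fibre of $L_\eta$ with weight equal to the Euler characteristic of $e\otimes^{\mathbf L}\coker(A_I)$, which is $\eta(A_I)$. By \eqref{eq:weights} the stabiliser of $A$ acts trivially on the fibre of $L_\eta\otimes\chi^{-1}$. As $T$ is linearly reductive, this bundle has an invariant section that does not vanish at $A$. The section trivialises it over a neighbourhood of the image of $A$ in $N\GIT T$. There $L_\eta$ is the bundle $\ko(1)$ of the above $\Proj$. Hence $L_\eta$ is relatively ample.
\end{proof}

\subsection{Twisted cubics}
In this subsection $Y$ is any cubic over a base. Let $M^{\rm aCM}\subset\Hilb^{3n+1}(Y)$ be the open subscheme of curves $C$ that span a $3$-space $\IP(W)$ and there have a resolution
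\begin{equation}\label{eq:HB}
0\to E_0\otimes\ko(-3)\xrightarrow{A_0}E_1\otimes\ko(-2)\to I_C\to0,\qquad\dim E_0=2,\ \dim E_1=3.
\end{equation}
It contains all smooth twisted cubics. Let $Q\subset F^\circ\times\Gr(2,k^3)$ be the open set of triples $(W,A,E_0)$ for which the minors of $A_0=A|_{E_0}$ cut out a curve. The following correspondence is classical, cf.\ \cite[\S3.1]{LLSvS}.

\begin{lemma}\label{lem:HB} --- $Q$ is a $G$-torsor over $M^{\rm aCM}$.
\end{lemma}

\begin{proof}
By the Hilbert--Burch theorem the minors define a flat family of curves over $Q$ with resolution \eqref{eq:HB}. The curves lie on $Y$ since $\det(A)$ is a combination of the minors.

Conversely, for a family in $M^{\rm aCM}$ the span and the resolution \eqref{eq:HB} exist over the base, by cohomology and base change. There is a unique isomorphism $\det E_0\cong\det E_1$ for which the second map is given by the minors of $A_0$. The form $f|_W$ is a section of $H^0(I_C(3))=(E_1\otimes W^*)/E_0$. Pulling back along it gives an extension $0\to E_0\to E\to\ko\to0$ and a map $A:E\to E_1\otimes W^*$ that extends $A_0$ and has determinant $f|_W$. The two constructions are inverse to each other up to the choice of frames, that is, up to a unique element of $G$.
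\end{proof}

\Section{The quotient along $Y$}

Let $Y$ be smooth over a base $B$. By Propositions \ref{prop:ss} and \ref{prop:tangent}, $F^{ss}$ is smooth over $B$ at all points outside $F^\circ$, because the smooth locus is open and invariant. Together with Proposition \ref{prop:U} this shows that $F^{ss}$ and $\Zb$ are normal. The stabiliser of $\Pi_p$ is not linearly reductive in positive characteristic. We therefore study $\Zb$ along $j(Y)$ through a blow-up rather than a slice.

\subsection{The divisor $D$}
This subsection follows \cite[\S3.3, \S4.2]{LLSvS}, with arguments that do not depend on the characteristic. Let
$$\IX=\Hom(\kw,\Mat)^{ss}\GIT\hat G$$
be the relative moduli space of Kronecker modules \cite{King}. It is projective over $\IG$. Its stable locus $\IX^s$ is smooth of relative dimension $19$ over $\IG$, and over $\IX^s$ the quotient map is a torsor.

A matrix with non-zero determinant is semistable, and it is stable if and only if it has no submodule. A semistable matrix $A$ with $\det(A)=0$ is stable, and $A(W)$ is a $\hat G$-translate of $\Alt$. This is \cite[Prop.~3.5]{LLSvS}, whose proof uses only unique factorisation and the Koszul relations and so holds in every characteristic.

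Let $L$ be the line bundle $\det(\text{target})\otimes\det(\text{source})^{-1}$ on $\IX^s$. The determinant is a section of $S^3\kw^*\otimes L$. Its zero set is the image of the morphism
$$\IP(\kw)\to\IX^s,\qquad(p\subset W)\longmapsto\Big(w\mapsto\big(w\wedge-:W/p\to\Lambda^2(W/p)\big)\Big).$$
Since $p$ is recovered as the kernel of $A$, this is a proper monomorphism, hence a closed immersion. The codimension is $19-3=16$.

At such a point the image of the differential of $\det$ is the cubic part of the ideal of minors. This is the $16$-dimensional space of cubics on $W$ that are singular at $p$. So $\IP(\kw)$ is the zero \emph{scheme} of $\det$, and its normal space is identified with this space of cubics. On the blow-up $\widetilde\IX$ of $\IP(\kw)$ the determinant thus defines a morphism
$$\delta:\widetilde\IX\to\IP(S^3\kw^*),$$
and the exceptional divisor is $J=\{(p\subset W,[g])\;|\;g\text{ is singular at }p\}$.

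Let $E\subset\Hom(\kw,\Mat)^{ss}\times_\IX\widetilde\IX$ be the closed subscheme where $\delta=[f|_W]$. Put $\Zb'=E\GIT\hat G$, and let $D\subset\Zb'$ be the preimage of $J$. The scheme $\Zb'$ is finite over $\widetilde\IX$, hence projective over $B$. Over $\IX^s$ it is a closed subscheme of $\widetilde\IX$. On $E$ we have
\begin{equation}\label{eq:c}
\det(A)=c\cdot f|_W,
\end{equation}
where $c$ is an equation for the preimage of $J$. The locus $c\neq0$ is $\hat G\times^GF^\circ$. Therefore $\Zb'\setminus D=U$.

\begin{lemma}\label{lem:D} --- The point $p$ defines a $\IP^3$-bundle $\pi:D\to Y$. The scheme $\Zb'$ is smooth over $B$ along $D$, and $D$ is a Cartier divisor of degree $-1$ on the fibres of $\pi$.
\end{lemma}

\begin{proof}
$D$ is the scheme of flags $p\subset W$ with $f(p)=0$ and $df_p|_W=0$. As $Y$ is smooth, this is the bundle of hyperplanes $W/p$ in $\ker(df_p)/p$, smooth of relative dimension $7$. Locally $\Zb'$ is given by $19$ equations in $\widetilde\IX$, which is smooth of relative dimension $27$ along $J$, and $D$ is given by one more. So these $20$ equations have independent differentials along $D$. By \eqref{eq:c}, $\ko(D)|_D=L|_D=\det(W/p)$, which has degree $-1$ on the fibres.
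\end{proof}

\subsection{The contraction}

\begin{lemma}\label{lem:sigma} --- The identity of $U$ extends to a morphism $\bar\sigma:\Zb'\to\Zb$ with $\bar\sigma|_D=j\circ\pi$.
\end{lemma}

\begin{proof}
Near a point of $E$ over $D$, choose a frame $w_1,\dots,w_4$ of $\kw$ such that $w_4$ spans $p$ along $\{c=0\}$. Then $A(w_4)=cX$ for a matrix $X$ of regular functions. On the finite flat cover $s^3=c$ consider the subspace of $V\oplus\Mat$ spanned by
$$(sw_1,A(w_1)),\quad(sw_2,A(w_2)),\quad(sw_3,A(w_3)),\quad(w_4,s^2X).$$
For $s\ne0$ this is the graph of $A/s$. It lies in $F^\circ$ by \eqref{eq:c} and represents the given point of $U$. For $s=0$ it is $p\oplus A(W)$, a translate of $\Pi_p$. Since $s$ is not a zero divisor, we get a morphism to $F^{ss}$ and so to $\Zb$. It descends along the flat map from the cover to $\Zb'$, because it does so over the schematically dense open set $U$.
\end{proof}

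\begin{proposition}\label{prop:blowup} --- $j$ is a closed immersion, $\Zb$ is smooth over $B$ along $j(Y)$, and $\bar\sigma$ is the blow-up of $j(Y)$.
\end{proposition}

\begin{proof}
We use the classical argument of Castelnuovo, cf.\ \cite[\S4.5]{LLSvS}. The morphism $\bar\sigma$ is projective and birational, and its non-trivial fibres are set-theoretically those of $\pi$. So $-D$ is $\bar\sigma$-ample. Put $I_n=\bar\sigma_*\ko(-nD)$. As $\Zb$ is normal, $I_0=\ko_{\Zb}$.

The morphism $j$ is proper and injective, hence finite. By Lemma \ref{lem:D}, $\mathcal E=\pi_*\ko_D(-D)$ is locally free of rank $4$, and for $n\geq0$
$$\bar\sigma_*\ko_D(-nD)=j_*S^n\mathcal E,\qquad R^1\bar\sigma_*\ko_D(-nD)=0.$$
Serre vanishing and descending induction give $R^1\bar\sigma_*\ko(-nD)=0$ for all $n\geq0$. Therefore $\bigoplus I_n/I_{n+1}=\bigoplus j_*S^n\mathcal E$ as algebras.

In degree $0$ this says that $j$ is a closed immersion with ideal $I_1$. It also gives $I_n=I_1^n+I_m$ for all $m\geq n$. The algebra $\bigoplus I_n$ is finitely generated, so $I_m\subset I_1^n$ for large $m$. Hence $I_n=I_1^n$, and $\Zb'=\Proj\bigoplus I_1^n$ is the blow-up. Moreover $j$ is a regular immersion of a smooth $B$-scheme, so $\Zb$ is smooth over $B$ along it.
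\end{proof}

\begin{corollary}\label{cor:family} --- $\Zb$ is flat over $B$, and its geometric fibres are the varieties $\Zb(Y_b)$. These are irreducible. In the plane-free case $\bar\sigma$ is the contraction $Z'\to Z$ of \cite{LLSvS}.
\end{corollary}

\begin{proof}
Flatness follows from Propositions \ref{prop:U} and \ref{prop:blowup}. They also show that $\Zb(Y_b)\to\Zb_b$ is a finite birational morphism onto a normal scheme, hence an isomorphism.

In the plane-free case, $(\Zb',D)$ is by definition the pair $(Z',D)$ of \cite[\S4.1]{LLSvS}. Both contractions have normal targets and the same fibres, so they agree. In general, choose a general lift. Then $\Zb(Y)$ is the closed fibre of a flat projective $R$-scheme with geometrically connected generic fibre. So it is connected, and being normal it is irreducible.
\end{proof}

\Section{The symplectic eightfold}

\subsection{Construction}
Fix a general lift $Y_R$. The set $U_R\setminus U_R^s$ is the preimage of $\IX\setminus\IX^s$ in $\Zb_R'$. So it is closed in $\Zb_R$ and disjoint from $j(Y_R)$. Replacing the open set $U_R$ by $U_R^\eta$ in $\Zb_R$ and in $\Zb'_R$, we obtain algebraic spaces $Z_R$ and $Z'_R$. By Propositions \ref{prop:res} and \ref{prop:blowup} they are smooth and proper over $R$. Their closed fibres give the blow-up $\sigma:Z'\to Z$ of $j(Y)$.

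The bundle $L_\eta$ extends across $j(Y)$, since $Z$ is smooth, and the extension is ample relative to $\Zb$. Hence $Z$ is projective. It is irreducible because $U^s$ is dense in it. Together with Proposition \ref{prop:U} and Corollary \ref{cor:family}, this proves Theorem \ref{thm:git}.

By construction $Z'$ is the quotient of an open set $E^\eta\subset E$ by a free action of $\hat G$. We define
$$a:M=E^\eta\times^{\hat G}\Gr(2,k^3)\longrightarrow Z'.$$
By Lemma \ref{lem:HB}, the smooth twisted cubics whose span contains no plane of $Y$ form an open subscheme of $M$. It is not empty, since $Y$ contains smooth cubic surfaces. In the plane-free case $M=M_3(Y)$ by \cite[Prop.~3.12, Prop.~4.1]{LLSvS}.

\subsection{Symplecticity}
We recall the form of de Jong and Starr. Let $C$ be a smooth twisted cubic in the smooth locus of a cubic $Y$. The sequence $0\to N_{C/Y}\to N_{C/\IP^5}\to\ko_C(3)\to0$ and adjunction give $\det(N_{C/Y})(-3)=\omega_C$. Taking exterior powers we obtain
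\begin{gather}
0\to\omega_C\to(\Lambda^3N_{C/\IP^5})(-3)\to\Lambda^2N_{C/Y}\to0,\label{eq:L3}\\
0\to N_{C/Y}^*\otimes\omega_C\to(\Lambda^2N_{C/\IP^5})(-3)\to N_{C/Y}\to0.\label{eq:L2}
\end{gather}
For $u,v\in H^0(N_{C/Y})$, let $\omega_3(u,v)\in H^1(\omega_C)=k$ be the boundary of $u\wedge v$ in \eqref{eq:L3}. This definition works in families over any base. In the plane-free case, $\omega_3$ is the pull-back of a symplectic form on $Z$ (\cite[Thm.~5.1]{dJS}, \cite[Thm.~4.10, Thm.~4.11]{LLSvS}).

The next lemma is the computation of \cite[Prop.~4.9]{LLSvS}. We repeat it to show that the characteristic plays no role.

\begin{lemma}\label{lem:rank} --- The radical of $\omega_3$ at $C$ has dimension at most $2$.
\end{lemma}

\begin{proof}
Exterior multiplication with a section of $N_{C/Y}$ maps \eqref{eq:L2} to \eqref{eq:L3}. By Serre duality, the radical is therefore the kernel of the boundary map of \eqref{eq:L2}, which is a quotient of $H^0((\Lambda^2N_{C/\IP^5})(-3))$.

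By \eqref{eq:HB}, the normal bundle of $C\cong\IP^1$ in its span is the kernel of $(s^2,st,t^2):\ko_{\IP^1}(6)^3\to\ko_{\IP^1}(8)$. Hence $N_{C/\IP^5}=\ko_{\IP^1}(5)^2\oplus\ko_{\IP^1}(3)^2$, and
$$(\Lambda^2N_{C/\IP^5})(-3)=\ko_{\IP^1}(1)\oplus\ko_{\IP^1}(-1)^4\oplus\ko_{\IP^1}(-3)$$
has a two-dimensional space of sections.
\end{proof}

\begin{proposition}\label{prop:form} --- Let $Y_R$ be a general lift of a possibly singular cubic $Y$. Let $F^1_R\subset F_R^\circ$ be an invariant open set with free $G$-action that is smooth of relative dimension $24$ over $R$. Assume that its closed fibre is irreducible and contains a matrix that comes from a smooth twisted cubic in the smooth locus of $Y$. Then $\omega_3$ is the pull-back of a closed non-degenerate relative $2$-form $\omega$ on $F^1_R/G$.
\end{proposition}

\begin{proof}
Consider the $\IP^2$-bundle $F_R^1\times^G\Gr(2,k^3)$ over $F^1_R/G$. It is smooth of relative dimension $10$ over $R$. By Lemma \ref{lem:HB}, the relative form $\omega_3$ is regular at the generic point of its closed fibre. By the plane-free case it is regular on the generic fibre. So it is regular in codimension one, and hence everywhere.

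As $\IP^2$ has no non-zero $1$-forms or $2$-forms, $\omega_3$ descends to a form $\omega$ on $F^1_R/G$. This form is closed because it is closed on the generic fibre. Its Pfaffian has no zero on the generic fibre, and by Lemma \ref{lem:rank} it does not vanish identically on the closed fibre. So its zero divisor is empty.
\end{proof}

For smooth $Y$ we apply this to $F^\eta_R$. The resulting form extends across $j(Y_R)\subset Z_R$ and stays non-degenerate, since this subscheme has codimension $4$. The form $j^*\omega$ vanishes on the generic fibre of $Y_R$ and hence on $Y$. This proves parts (1), (2) and (3) of Theorem \ref{thm:main}.

\subsection{Topology}
The geometric generic fibre of $Z_R\to\Spec R$ belongs to the plane-free case, so it is simply connected and has the cohomology of $\Hilb^4(K3)$. The morphism is smooth and proper. By specialisation of fundamental groups and by smooth and proper base change, $Z$ is simply connected and has the same $\ell$-adic Betti numbers.

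If $k=\IC$, then $Z_R$ spreads out to a smooth proper family over a neighbourhood of $0$ in the affine line. So the projective manifold $Z$ is deformation equivalent to $\Hilb^4(K3)$. This proves part (5). It also gives $h^{2,0}(Z)=1$ in characteristic zero.

Let $\operatorname{char}k=p\geq5$. For a smooth proper formal scheme over the Witt vectors and $i<p-1$, the group $H^i_{\rm crys}$ of the closed fibre is isomorphic to $H^i_{\text{\'et}}(-,\IZ_p)\otimes R$ of the geometric generic fibre \cite{Min}. The integral cohomology of $\Hilb^4(K3)$ is torsion free \cite{Markman}. Hence $H^2_{\rm crys}(Z)$ is free of rank $23$ and $H^3_{\rm crys}(Z)=0$, so that $\dim H^2_{\rm dR}(Z)=23$. Since $Z$ lifts to $R$, its Hodge spectral sequence degenerates in degrees $<p$ by \cite{DI}. Thus $h^{2,0}+h^{1,1}+h^{0,2}=23$, and semicontinuity forces the values $1,21,1$. The proof of Theorem \ref{thm:main} is complete.

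\subsection{The Hilbert scheme}
We prove Theorem \ref{thm:hilb}. By \cite[\S1]{LLSvS}, $M_3(Y)$ is the zero scheme of a section of a rank $10$ bundle on a smooth variety of dimension $20$. Moreover, a curve outside $M^{\rm aCM}$ is determined by a flag $p\in P\subset\IP(W)$, with $P$ a plane, and a cubic curve in $P$ that is singular at $p$. It has an embedded point at $p$ with tangent space $\IP(W)$.

If such a curve lies on $Y$, then $\IP(W)$ is tangent to $Y$ at $p$. For $P\not\subset Y$ the plane cubic is $P\cap Y$, and there are $4+3+2=9$ parameters. For each of the finitely many planes $P\subset Y$ there are $2+1+6=9$ parameters. Every component of $M_3(Y)$ has dimension $\geq10$, so $M^{\rm aCM}$ is dense.

The scheme $F^\circ$ is normal with connected quotient, hence irreducible. By Lemma \ref{lem:HB}, $M^{\rm aCM}$ is therefore integral of dimension $10$. So $M_3(Y)$ is an irreducible, generically reduced local complete intersection, and hence reduced.

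If $Y$ contains no plane, $M_3(Y)$ is smooth by \cite{LLSvS}. Otherwise take the matrix \eqref{eq:dec} and let $E_0$ be spanned by $e_1+e_2$ and $e_3$. The minors of $A|_{E_0}$ are $lb$, $ld$ and $q$. They cut out a curve, because $b,d$ are independent and $l$ does not divide $q$. By Proposition \ref{prop:U} and Lemma \ref{lem:HB}, this curve is a singular point of $M_3(Y)$.\qed

\Section{Singular cubic fourfolds}

Now $k=\IC$, so all quotients commute with base change. A \emph{symplectic variety} is an irreducible normal variety with a symplectic form on its smooth locus that extends holomorphically to a resolution. Its singularities are canonical and Gorenstein. We use three results of Namikawa.
\begin{enumerate}
\item[(N1)] A $2$-form on the smooth locus of a variety with rational Gorenstein singularities extends to any resolution \cite[Thm.~4]{Na1}.
\item[(N2)] A projective symplectic variety with a flat smoothing has a projective symplectic resolution (\cite[Cor.~2]{Na3} together with \cite{BCHM}).
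\item[(N3)] The Kuranishi space of such a resolution is a finite covering of the Kuranishi space of the variety, and the resolution morphism extends over it. In particular, every smoothing is a deformation of the resolution \cite[Thm.~2.2]{Na2}.
\end{enumerate}

\begin{lemma}\label{lem:j} --- For every family of complex cubics, $j$ is a closed immersion.
\end{lemma}

\begin{proof}
The orbit $O$ of $\Alt$ is closed in $\Gr(3,\Mat)^{ss}$. So $Y\times O$ is a closed invariant subscheme of $F^{ss}$. Its quotient is $Y$, and $G$ is linearly reductive.
\end{proof}

\subsection{Cubics with ADE-singularities}
Let $Y$ have ADE-singularities, one of them at $o=[0:\dots:0:1]$. Then $f=x_6f_2+f_3$ with forms $f_i$ of degree $i$ in $x_1,\dots,x_5$, and $f_2$ has rank $\geq3$. The lines through $o$ are parameterised by the surface $\Sigma=\{f_2=f_3=0\}\subset\IP^4$. The first part of the next lemma is well known, cf.\ \cite[\S3]{Lehn}.

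\begin{lemma}\label{lem:K3} --- $\Sigma$ is a K3 surface with at most rational double points, and $Y$ contains only finitely many planes.
\end{lemma}

\begin{proof}
The blow-up of $Y$ at $o$ again has at most ADE-singularities. It equals the blow-up of $\IP^4$ along $\Sigma$, given locally by $uf_2+vf_3=0$ with $[u:v]\in\IP^1$. If both $df_i$ vanished at a point of $\Sigma$, it would be singular along a line. So locally $\Sigma=\{z=g=0\}$, where $z$ is a coordinate and $g$ depends on the other three. One chart of the blow-up is $zw=g$, so $g$ is regular or has an ADE-singularity.

In particular, $\Sigma$ contains only finitely many lines and conics. Planes in $Y$ through $o$ correspond to lines on $\Sigma$. Any other plane is a graph $x_6=l$ over a plane $P\subset\IP^4$ on which $f_3=-lf_2$. It is determined by the conic $P\cap\Sigma$.
\end{proof}

Let $\Delta\subset\IG$ be the closed set of those $W$ for which $\IP(W)$ contains a singular point or a plane of $Y$. Let $F^1\subset F^\circ$ be the preimage of $\IG\setminus\Delta$. It consists of stable matrices, and it is smooth of dimension $24$ by Proposition \ref{prop:tangent}.

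\begin{lemma}\label{lem:dim} --- $\dim(F^{ss}\setminus F^1)\leq22$, and $\dim(\Zb\setminus(F^1/G))\leq6$.
\end{lemma}

\begin{proof}
As $Y$ has isolated singularities, $f|_W\neq0$ for all $W$. Put $S=Y\cap\IP(W)$. By \cite[Cor.~3.11]{LLSvS}, the fibre of $U\to\IG$ over $W$ is finite if $S$ has at most rational double points, and has dimension $\leq\dim\Sing(S)+1$ otherwise.

1. \emph{Integral surfaces through $o$.} The $3$-spaces through $o$ form a family of dimension $6$. Since $f_2$ has rank $\geq3$, the general one gives a surface with a single node. So the normal surfaces contribute at most $\max(6+0,\,5+1)=6$ dimensions to $U$.

A non-normal integral $S$ is singular along a line $\IP(\ell)\subset Y$. We count as in \cite[Prop.~4.2]{LLSvS} and \cite[\S4]{Lehn}. The space $W/\ell$ lies in the kernel of the map $V/\ell\to S^2\ell^*$ defined by the derivatives of $f$. The lines that miss $\Sing(Y)$ form a four-dimensional family. For them the map has rank $\geq2$, so $\ell$ determines $W$. The other lines form a two-dimensional family. For them the rank is $\geq1$, so $W$ has at most two further parameters. Thus non-normal surfaces contribute at most $4+2=6$ dimensions to $U$. All these matrices are stable, so the contribution to $F^\circ$ is at most $22$.

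2. \emph{Non-integral surfaces.} By Lemma \ref{lem:K3}, $W$ depends on at most two parameters. The contribution to $U$ is at most $2+3$, and that of the stable matrices to $F^\circ$ is at most $21$.

For fixed $W$, consider block triangular matrices with determinant $f|_W$. The $1\times1$-block has one parameter and the off-diagonal block has eight. The $2\times2$-block is a linear map $W\to\IC^4$ that pulls back a non-degenerate quadratic form to a given non-zero form $q$. It consists of an isometric embedding of a complement of the radical of $q$, and a map from the radical to an isotropic subspace of the orthogonal complement. For $q$ of rank $4,3,2,1$ this gives $6$, $6$, $5+2$, $3+4$ parameters. So the block triangular matrices form a set of dimension $\leq16$. For each block shape this set is invariant under a parabolic subgroup of codimension $4$. The non-stable matrices therefore contribute at most $2+16+4=22$.

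3. \emph{The complement of $F^\circ$.} Its image in $\Zb$ is $j(Y)$. By Proposition \ref{prop:ss} it is swept out by the translates of the sets
$$F_p=\{\Pi\in F\;|\;\lim_{t\to0}\lambda(t)\Pi=\Pi_p\}.$$
Let $X_0,X_1,X_2$ be the standard basis of $\Alt$, with $X_0$ in the upper left block, and let $v_0$ span $p$. A point of $F_p$ has a basis
$$(0,X_0),\quad(v_0,n_0),\quad(v_1,X_1+n_1),\quad(v_2,X_2+n_2).$$
Here $v_1,v_2$ lie in a fixed complement of $p$, and the $n_i$ are upper left blocks modulo $X_0$. Identify such a block $n$ with the binary quadratic form $\det(xX_1+yX_2+n)$. The equation of $F$ becomes
$$f(tv_0+xv_1+yv_2)=tn_0+xn_1+yn_2.$$
It forces $df_p(v_1)=df_p(v_2)=0$, and for given $v_1,v_2$ it leaves two parameters for the $n_i$. So $\dim F_p\leq10$ if $p$ is a smooth point, and $\dim F_p\leq12$ otherwise. The set $F_p$ is invariant under the $8$-dimensional group of all $\gamma\in G$ with $\lim\lambda(t)\gamma\lambda(t)^{-1}\in H$. Hence
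$$\dim(F^{ss}\setminus F^\circ)\leq\max(4+10,\,12)+(16-8)=22.\qedhere$$
\end{proof}

By the lemma, $F^{ss}$ is a local complete intersection of dimension $24$ and smooth in codimension one. So $F^{ss}$ and $\Zb$ are normal, and $\Zb$ has dimension $8$. For a general lift, $F_R^{ss}$ and hence $\Zb_R$ are flat over $R$. Thus $\Zb$ is connected and has a flat smoothing. Proposition \ref{prop:form} provides a symplectic form $\omega$ on $F^1/G$, and hence on the smooth locus of $\Zb$.

To control the singularities we use Starr's fibration, as Ch.~Lehn does in \cite{Lehn}.

\begin{lemma}\label{lem:starr} --- $\Zb$ is birational to a projective symplectic manifold.
\end{lemma}

\begin{proof}
A general $\IP(W)$ is a graph $x_6=l$ over a hyperplane $\IP^3\subset\IP^4$. This identifies $S$ with $\{lf_2+f_3=0\}\subset\IP^3$. On this surface $f_2$ cuts out the smooth genus $4$ curve $C=\Sigma\cap\IP^3$. The sheaf $\mathcal L=\coker(A:\ko(-1)^3\to\ko^3)$ is a line bundle on $S$ and has degree $6$ on $C$. We obtain a rational map from $\Zb$ to the eight-dimensional relative Picard variety of degree $6$ of the hyperplane sections of $\Sigma$.

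The twists of $\mathcal L$ have no $H^1$, and its negative twists have no sections. So $H^0(\mathcal L(i))=H^0(\mathcal L(i)|_C)$ for $i=0,1$. Hence $\mathcal L|_C$ determines $A$, as the kernel of $H^0(\mathcal L)\otimes H^0(\ko(1))\to H^0(\mathcal L(1))$. In turn $\det(A)$ determines $l$ and $W$. So the map is birational.

The relative Picard variety is open in the moduli space of stable sheaves with Mukai vector $(0,[C],3)$ on the minimal resolution of $\Sigma$. This vector is primitive. So for a generic polarisation the moduli space is smooth, projective and symplectic \cite{Mukai}.
\end{proof}

A resolution of $\Zb$ therefore has a non-zero canonical form. On the smooth locus of $\Zb$ it must be a constant multiple of $\omega^4$. So the generator $\omega^4$ of the canonical sheaf extends to the resolution, and $\Zb$ has canonical, hence rational, Gorenstein singularities. By (N1) it is a symplectic variety. By (N2) and (N3) it has a projective symplectic resolution deformation equivalent to $\Hilb^4(K3)$.

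The proofs of Lemmas \ref{lem:D} and \ref{lem:sigma} and of Proposition \ref{prop:blowup} are local over $\Zb$. Near $j(p)$ they use only that $\Zb$ is normal, that $f|_W\ne0$ for all $W$, and that $Y$ is smooth at $p$. So $\Zb_R$ is smooth over $R$ along the smooth locus of $Y_R\to\Spec R$. There $j^*\omega=0$, as this holds on the generic fibre. Together with Lemma \ref{lem:j} and Theorems \ref{thm:main} and \ref{thm:git}, this proves Theorem \ref{thm:ade} except for the `only if' part.

\subsection{The converse}
We use the theorem of Laza \cite[Thm.~1.1, Thm.~1.2]{Laza} and Looijenga \cite{Looijenga}. Cubic fourfolds with at most ADE-singularities are GIT-stable, and the period map identifies their moduli space with $(\mathcal D\setminus\mathcal H_\infty)/\Gamma$. Here $\mathcal D$ is the period domain, $\Gamma$ is the monodromy group, and $\mathcal H_\infty$ is a locally finite union of hyperplanes.

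Let $f\neq0$ be any cubic form for which $\Zb(Y)$ is a symplectic variety of dimension $8$.

1. \emph{The family of the $\Zb(Y_b)$, $b\in S^3V^*\setminus\{0\}$, is flat near $f$.} By semicontinuity all fibres have dimension $\geq8$. Pull the family back to a discrete valuation ring centred at $f$. The flat limit of the generic fibre is a closed subscheme of dimension $\geq8$ of the integral scheme $\Zb(Y)$, so it is all of $\Zb(Y)$. By Nakayama's lemma the pull-back is flat. The valuative criterion \cite[11.8.1]{EGA} gives the claim.

2. \emph{The period point of $f$.} By (N2) and (N3) there are a normal analytic germ $B'$, finite and surjective over the germ of $S^3V^*$ at $f$, and a simultaneous symplectic resolution of the family over $B'$. The local system $H^2$ of the resolved family is constant.

In the plane-free case the universal curve embeds $H^4_{\rm prim}(Y_b,\IZ)$ into $H^2(Z(Y_b),\IZ)$, compatibly with the Hodge structures and, up to sign, with the quadratic forms \cite[Thm.~1]{AG}. So the periods of the resolved family extend the period map of the cubics to a holomorphic map $\wp:B'\to\mathcal D$.

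The set $\wp^{-1}(\mathcal H_\infty)$ is empty or a divisor. It lies over the cubics with worse than ADE-singularities. These have codimension $\geq2$, since the discriminant is irreducible and its general member is nodal. So $\wp$ misses $\mathcal H_\infty$.

Consequently, along a general line through $f$ the moduli points converge to that of a cubic $Y'$ with at most ADE-singularities. As $Y'$ is stable, we obtain the following after a finite base change: a discrete valuation ring $R$ and cubics $Y_R$ and $Y'_R$ with closed fibres $Y$ and $Y'$, whose generic fibres are smooth, contain no plane, and have equations that differ by a linear substitution.

3. \emph{Comparison.} The substitution identifies the generic fibres of $\mathcal Z=\Zb(Y_R)$ and $\mathcal Z'=\Zb(Y'_R)$, compatibly with the polarisations and with $j$. We extend this isomorphism by the usual separatedness argument.

Both schemes are flat over $R$ with symplectic fibres. So they are normal and Gorenstein with trivial canonical bundle. By inversion of adjunction \cite[Thm.~5.50]{KM}, they form purely log terminal pairs with their closed fibres $\mathcal Z_0$ and $\mathcal Z_0'$. Generators of the two canonical bundles differ by a unit times $t^m$, where $t$ is a uniformiser. Therefore the log discrepancies of a divisorial valuation $v$ for the two pairs differ by $m\,v(t)$.

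Log discrepancies are non-negative, and for each pair the closed fibre is the only divisor where they vanish. Evaluating at $\mathcal Z_0$ and at $\mathcal Z_0'$ gives $m=0$ and shows that both define the same valuation. So $\mathcal Z$ and $\mathcal Z'$ are isomorphic in codimension one. The ample bundles correspond, because the closed fibres are principal prime divisors. Hence $\mathcal Z\cong\mathcal Z'$.

By Lemma \ref{lem:j}, $Y_R$ and $Y'_R$ are the closures of their generic fibres in $\mathcal Z$ and $\mathcal Z'$. So $Y\cong Y'$, and $Y$ has at most ADE-singularities. This completes the proof of Theorem \ref{thm:ade}.\qed

\end{document}
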